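# Limit shapes of permutations avoiding decomposable patterns: the antidiagonal conjecture fails, and the limits are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that a uniform random permutation avoiding a finite list of $\oplus$-decomposable patterns always converges to the antidiagonal permuton. We show that the deterministic limits of such models are in fact dense in the space of all permutons. This remains true if every forbidden pattern is required to start with its minimum or to end with its maximum. We also point out a counterexample with two patterns of length four. As a consequence, the limit shape of a constrained Mallows permutation with bias $e^{\beta/n}$ can jump at $\beta=0$.

## 1. Introduction

### 1.1. Overview

*Limit shapes under pattern avoidance.* Budzinski, Dubach, Féray, Kammoun and Maïda [8] proved large deviation principles for permutations avoiding a pattern of length three. They deduced the limit shapes of the corresponding Mallows models, which collapse to a diagonal of the square when the bias vanishes.

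This collapse is expected to be very general. A pattern is *$\oplus$-decomposable* if it is the direct sum of two nonempty permutations, as are $123$, $2143$ and $1324$. The survey of Borga, Féray and Winkler [6] records the following statement.

**Antidiagonal conjecture.** *If $B$ is a finite nonempty set of $\oplus$-decomposable patterns, a uniform random $B$-avoiding permutation of size $n$ converges to the antidiagonal permuton.*

This is known for patterns of length three [15], for monotone patterns [14], and for some patterns Wilf-equivalent to monotone ones [11]. For $1324$ it is supported by the simulations of Madras and Liu [13].

*What large deviations cannot see.* If $B$ is as in the conjecture, the class $\mathrm{Av}(B)$ is closed under skew sums. Its members close to the antidiagonal therefore already have the full exponential growth rate. No large deviation principle at speed $n$ can exclude the antidiagonal, and a counterexample requires control of subexponential factors.

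*Our contributions.* We disprove the conjecture, and show that no proper closed set of permutons can replace the antidiagonal in its statement. Our examples forbid several patterns. We do not settle the case of a single pattern, such as $1324$.

### 1.2. First result: a small counterexample

**Proposition 1.** *A uniform random permutation avoiding $1432=1\oplus321$ and $3214=321\oplus1$ converges in probability to the main diagonal.*

This follows quickly from the enumeration of this class by Atkinson, Sagan and Vatter [4], to whom the real work is due. We have not seen the consequence noted. It rests on a numerical inequality, $0.948\ldots<1$, and might look like an accident. Our main theorem shows that it is not.

### 1.3. Main result: the limit shapes are dense

Let $\rho$ be a permutation of size $m$, and let $\theta_T,\theta_Y,\theta_X>0$ satisfy $\theta_T+m\theta_Y+\theta_X=1$. We define a permuton $\nu$ by spreading mass uniformly on the increasing diagonals of the following rectangles:

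- the rectangle $[0,1]\times[1-\theta_T,1]$, with mass $\theta_T$;
- for each $j\le m$, the $m$ equal horizontal slices of $[\frac{j-1}m,\frac jm]\times[\theta_X+(\rho(j)-1)\theta_Y,\ \theta_X+\rho(j)\theta_Y]$, each with mass $\theta_Y/m$;
- for each $j\le m$, the rectangle $[\frac{j-1}m,\frac jm]\times[0,\theta_X]$, with mass $\theta_X/m$.

**Theorem 2.** *For every permutation $\rho$ of size $m\ge2$, there is a finite set $B$ of $\oplus$-decomposable patterns, each starting with its minimum or ending with its maximum, such that a uniform random $B$-avoiding permutation converges in probability to a permuton $\nu$ as above, with $\theta_Y\ge 1/(m+3)$.*

**Corollary 3.** *The deterministic limits of uniform permutations avoiding finitely many $\oplus$-decomposable patterns are dense in the space of all permutons.*

Indeed, $\nu$ is within transport distance $O(1/m)$ of the permuton of $\rho$, and every permuton is a limit of permutations of growing size [12]. For instance, the limit can be arbitrarily close to the Lebesgue measure on the square.

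Let us describe the proof. We first design a class $\mathcal D$ with limit shape $\nu$. A $\oplus$-decomposable pattern cannot express membership in $\mathcal D$, but a finite list of them can require that the north-east and south-west quadrants of every point belong to $\mathcal D$. This defines a much larger class $\mathcal L$, whose members may drift along the antidiagonal while looking locally like members of $\mathcal D$.

In a skew component of a member of $\mathcal L$, the part before the highest point belongs to $\mathcal D$. The heart of the proof is that the part after the highest point has strictly smaller entropy. The total weight of the components is then less than one, and a single component absorbs almost all the points.

Three ingredients are borrowed. Giant components in subcritical sequences are classical [10]. Counting by admissible insertion sites goes back to the Lehmer code; see also [1]. The way cells sharing a row determine macroscopic proportions is familiar from grid classes [2].

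### 1.4. A consequence for constrained Mallows permutations

As in [8], give each $B$-avoiding permutation $\sigma$ of size $n$ a probability proportional to $\exp(\frac\beta n\mathrm{inv}(\sigma))$. The limit shapes found in [8] are continuous in $\beta$. This fails here.

**Corollary 4.** *For the sets $B$ of Proposition 1 and Theorem 2, the constrained Mallows permutation converges to the antidiagonal for every $\beta>0$, but not for $\beta=0$.*

*Proof.* Let $\gamma<\infty$ be the growth rate of the class. Using skew sums of $r$ members of nearly equal sizes, the partition function is at least $\gamma^ne^{\beta(1-1/r)n/2-o(n)}$, for every $r$. The members with at most $(\frac12-\varepsilon)n^2$ inversions have total weight at most $\gamma^ne^{\beta(1/2-\varepsilon)n}$. So the inversion density tends to $1$, which characterizes the antidiagonal. ∎

### 1.5. Outline of the paper

Section 2 collects preliminaries, and Part I proves Proposition 1. Part II, which is independent of Part I, proves Theorem 2. Two technical lemmas are proved in the appendix.

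## 2. Notation and preliminaries

### 2.1. Permutations and classes

We identify a permutation $\sigma$ with its set of points $(i,\sigma(i))$, and a set of points with the pattern it forms. The coordinates of a point are its *column* and its *value*, or *row*. The associated permuton is $\mu_\sigma$.

We write $p\prec p'$ if $p$ is to the left of and below $p'$. For sets, $G\prec G'$ means that this holds for all pairs. The sets of points in the four open quadrants at $p$ are $\mathrm{NE}(p)$, $\mathrm{NW}(p)$, $\mathrm{SE}(p)$ and $\mathrm{SW}(p)$.

A nonempty permutation is *connected* if it is not a skew sum of two nonempty permutations. Every permutation is uniquely a skew sum of connected ones, its *components*. We write $J_r$ for the decreasing permutation of size $r$, and $\mathcal C_n$ for the members of size $n$ of a class $\mathcal C$.

We use Regev's asymptotics [16],
$$|\mathrm{Av}_n(J_{r+1})|\sim c_r\,r^{2n}n^{-(r^2-1)/2}.\tag{1}$$
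We also use the Wilf-equivalence of Backelin, West and Xin [5], combined with the standard bound obtained by splitting into $r$ increasing sequences:
$$|\mathrm{Av}_n(J_r\oplus1)|=|\mathrm{Av}_n(J_{r+1})|\le r^{2n}.\tag{2}$$

### 2.2. Giant components

**Lemma 5.** *Let $\mathcal L$ be a class with $f_n\gamma^n$ connected members of size $n$. Assume that $F:=\sum_nf_n<1$, that $f_n=O(n^{-\alpha})$ with $\alpha>1$, and that $|\mathcal L_n|\ge c\gamma^nn^{-\alpha'}$ with $\alpha'<2\alpha-1$. Then for every $\delta>0$, a uniform member of $\mathcal L_n$ has a component of size at least $(1-\delta)n$ with probability tending to $1$.*

*Proof.* Suppose there are $j$ components, all smaller than $(1-\delta)n$. The largest has size at least $n/j$, and this size is determined by the other sizes. The second largest has size at least $\delta n/j$. The number of such permutations, divided by $\gamma^n$, is therefore at most
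$$\sum_{j\ge2}j^2F^{j-2}\Big(\max_{i\ge n/j}f_i\Big)\sum_{i\ge\delta n/j}f_i=O(n^{1-2\alpha})=o(n^{-\alpha'}).\qquad∎$$

# Part I. Avoiding 1432 and 3214

## 3. Proof of Proposition 1

By [4, Theorem 5.2], applied to the reversed permutations, the connected members of $\mathrm{Av}(1432,3214)$ have generating function
$$g(x)=\sum_{n\ge1}\mathrm{Cat}_n\,x^n-\frac{x^2Q(x)}{(1-x)^7(1-2x)\big((1-2x)^3-x^3+x^4\big)},$$
where $\mathrm{Cat}_n$ is the Catalan number and
$$Q=1-13x+74x^2-247x^3+539x^4-805x^5+834x^6-595x^7+283x^8-80x^9+8x^{10}.$$

For $|x|\le\frac14$ we have $|1-2x|^3\ge\frac18>|x^3-x^4|$. The rational term thus has no pole in this disk, and $[x^n]g\sim\mathrm{Cat}_n$. Moreover $\sum_{n\ge1}\mathrm{Cat}_n4^{-n}=1$ and $Q(\frac14)=6584/4^{10}>0$, so $g(\frac14)<1$.

Lemma 5 applies with $\gamma=4$ and $\alpha=\alpha'=\frac32$. Given its size $s$, the giant component is a uniform connected member of the class. There are $\mathrm{Cat}_s-(s-1)$ connected $321$-avoiding permutations of size $s$, and they all belong to the class. So the law of the giant component is within $o(1)$, in total variation, of the uniform law on $\mathrm{Av}_s(321)$. The latter converges to the main diagonal [8, 15]. ∎

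# Part II. Prescribing the limit shape

Fix $m\ge2$ and $\rho$. We take an integer $k$ large in terms of $m$, and then an integer $w$ large in terms of $m$ and $k$. Put
$$K=mk,\qquad q=m^2+2,\qquad W=(m+2)w,\qquad P=m(k^2-1)/2.$$

**Convention.** The letter $\kappa$ denotes constants depending only on $m$. The letters $c,C$ denote positive constants depending only on $m$ and $k$. All of them may change from line to line. Since $\kappa$ does not depend on $k$, we may assume $P>3\kappa+2$.

## 4. The classes $\mathcal D$ and $\mathcal L$

### 4.1. Bands

Let $\Lambda(u,v)$ be the class defined by $|\mathrm{NW}(p)|<u$ and $|\mathrm{SE}(p)|<v$ for all points $p$, and let $\Lambda(u)=\Lambda(u,\infty)$. A member of $\Lambda(u)$ is built from left to right by inserting each point in one of the $u$ highest gaps. Hence
$$|\Lambda(u)_n|=\prod_{i\le n}\min(i,u).\tag{3}$$

The *core* of a set of points is what remains after deleting its $2w$ highest points. The following observation will be used often.

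$(\ast)$ *In a member of $\Lambda(2w)$, a point to the right of a set $S$ lies above the core of $S$.*

Set $A=\lceil20\log w\rceil$ and $\mathcal T=\Lambda(2w,Aw)$. Let $\mathcal Y$ consist of the direct sums of members of $\Lambda(w,w^3)$ of size at most $\lceil e^{2w}\rceil$. Both classes are closed under $\oplus$, so they have growth rates $\gamma_T\le2w$ and $\gamma_Y\le w$. The next lemma, proved in the appendix, says that the truncations cost very little.

**Lemma 6.** *We have $\gamma_T\ge2w-6$ and $(w/\gamma_Y)^{e^w}\le2$. A member of $\mathcal T$ or $\mathcal Y$ is determined, up to $w^{Cw}$ choices, by the patterns of a prefix and of the complementary suffix. Moreover $w^{-Cw}\gamma_T^n\le|\mathcal T_n|\le\gamma_T^n$, and likewise for $\mathcal Y$.*

### 4.2. Griddings

A *gridding* of a permutation cuts its rows into $q$ intervals, called *layers*. From bottom to top, these are the *bottom layer*, then $m$ *blocks* of $m$ *middle layers* each, and the *top layer*. Block $j$ is the $\rho(j)$-th block from the bottom.

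The gridding also cuts the columns into $m$ consecutive intervals in two ways, giving the *middle strips* and the *bottom strips*. Layers and strips may be empty. We require that:

- the top layer belongs to $\mathcal T$;
- each middle layer belongs to $\mathcal Y$, and the points of block $j$ lie in the $j$-th middle strip;
- in each bottom strip, the bottom layer avoids $J_{k+1}$.

The top and middle layers are called *heavy*. They belong to $\Lambda(2w)$, while the bottom layer avoids $J_{K+1}$. A gridding is *aligned* if its two families of strips coincide.

Let $\mathcal D^+$ be the class of permutations with a gridding, and $\mathcal D^*$ the class of those with an aligned gridding. Define
$$\mathcal D=\{\pi\in\mathcal D^+:\text{ all patterns of }\pi\text{ of size at most }w^2\text{ belong to }\mathcal D^*\},$$
$$\mathcal L=\{\sigma:\ \mathrm{NE}(p)\in\mathcal D\text{ and }\mathrm{SW}(p)\in\mathcal D\text{ for every point }p\text{ of }\sigma\}.$$
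Thus $\mathcal D^*\subseteq\mathcal D\subseteq\mathcal L$.

**Lemma 7.** *The class $\mathcal D$ is finitely based.*

The proof is in the appendix. It follows that $\mathcal L=\mathrm{Av}(B)$ for the finite set
$$B=\{1\oplus\tau,\ \tau\oplus1:\ \tau\text{ in the basis of }\mathcal D\}.$$
This is the set of Theorem 2. Members of $\mathcal D$ avoid $J_{2qw}$, so (2) gives the crude bound
$$|\mathcal L_n|\le(Cw)^{2n}.\tag{4}$$

Finally, put
$$\gamma=\gamma_T+m\gamma_Y+kK,\qquad(\theta_T,\theta_Y,\theta_X)=(\gamma_T,\gamma_Y,kK)/\gamma.$$
By Lemma 6 we have $|\gamma-W|\le C$, and $\theta_Y\ge1/(m+3)$ for large $w$. Let $\nu$ be the corresponding permuton.

## 5. Enumeration and limit shape of $\mathcal D$

### 5.1. An encoding

Consider a gridded permutation of size $n$. Label a bottom point $(j,i)$ if it lies in bottom strip $j$ and the longest decreasing sequence of bottom points of that strip ending at it has length $i$. There are $K$ labels, and the points with a given label form an increasing sequence.

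Once the strips are fixed, the gridded permutation is determined by three pieces of data:

- the *column word*, which says whether each column uses the top layer, one of the $m$ middle layers available to it, or the bottom layer, and in the last case records $i\le k$;
- the *row word*, which lists the labels of the bottom points from bottom to top;
- the patterns of the heavy layers.

Draw the letters of the column word independently. The top letter has probability $\gamma_T/\gamma$, each middle letter $\gamma_Y/\gamma$, and each bottom letter $K/\gamma$. Then draw a uniform row word of the appropriate length. By the upper bounds in Lemma 6, for any event $E$ concerning the two words,
$$\#\{\text{gridded permutations of size }n\text{ satisfying }E\}\le(n+1)^\kappa\gamma^n\,\mathbb P(E).\tag{5}$$

Suppose that a factor of the row word contains $(j,k),(j,k-1),\dots,(j,1)$ as a subsequence. Then the corresponding rows contain a $J_k$ in strip $j$. Indeed, the lowest point labelled $(j,i-1)$ above a given point labelled $(j,i)$ lies to its left. Concatenating these subsequences for $j=m,\dots,1$ gives a word of length $K$ whose occurrence forces a $J_K$.

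The *depth* of a gridded permutation is the largest $d$ for which one of the following holds:

- some $d$ consecutive rows of the bottom layer contain no $J_K$;
- some $d$ consecutive points of a heavy layer, read from left to right, avoid $J_{K+1}$ after the deletion of at most $6w$ of them.

**Lemma 8.**

1. *We have $|\mathcal D^*_n|\ge c_w\gamma^nn^{-P-\kappa}$, where $c_w>0$ does not depend on $n$.*
2. *There are at most $w^C\gamma^n(n+1)^{\kappa-P}e^{-c\min(n,w)}$ gridded permutations of size $n$.*
3. *For $d\ge Cw$, at most $(n+1)^C\gamma^ne^{-cd}$ of them have depth at least $d$.*

*Proof.* If the bottom strips hold $x_1,\dots,x_m$ bottom points, with sum $x$, the number of possible bottom layers is
$$\binom{x}{x_1,\dots,x_m}\prod_j|\mathrm{Av}_{x_j}(J_{k+1})|.\tag{6}$$

(1) Take aligned strips of nearly equal widths. In each strip, share the columns among the $m+2$ available layers in proportions $\theta_T,\theta_Y,\dots,\theta_Y,\theta_X$, up to rounding. Apply Stirling's formula to the multinomial coefficients, Lemma 6 to the heavy layers, and (1) to (6). Finally divide by $(n+1)^\kappa$, which bounds the number of griddings of one permutation.

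(2) The quantity (6) is at most $C(kK)^x(x+1)^{-P}$. This follows from (1) if all $x_j\ge x/2m$. Otherwise the multinomial coefficient is at most $m^xe^{-cx}$. We thus gain a factor $C(x+1)^{-P}$ in (5). As $x$ is binomial with success probability at least $c/w$, we have $\mathbb E(x+1)^{-P}\le w^C(n+1)^{-P}$.

If $n>e^w$ this suffices, after increasing $\kappa$ by one. Suppose $n\le e^w$. The event that there are fewer than $n/4$ middle points has probability at most $e^{-cn}$, which gives an acceptable contribution. Outside this event, some middle layer has size $j\ge n/4m^2$. By (3) and Lemma 6,
$$|\mathcal Y_j|\le2\gamma_Y^j\,2^{-\min(j,\lfloor w/2\rfloor)},$$
which supplies the last factor.

(3) The probability that $d$ given consecutive letters of the row word avoid a given subsequence of length $K$ is at most $(1-K^{-K})^{\lfloor d/K\rfloor}$. With (5), this handles the bottom layer.

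For a heavy layer, the $d$ points form one of at most $d^{Cw}K^{2d}$ patterns. Cut the layer before and after them, and apply Lemma 6. The bound $\gamma_T^j$ or $\gamma_Y^j$ for this layer is multiplied by at most $n(wd)^{Cw}(2K^2/w)^d$. This is at most $ne^{-d}$ when $d/w$ exceeds a suitable constant and $w$ is large. ∎

### 5.2. The limit shape

**Proposition 9.** *For every neighbourhood $\mathcal U$ of $\nu$, there is $\xi>0$ such that, for large $n$, at most $\gamma^ne^{-\xi n}$ permutations $\pi\in\mathcal D_n$ satisfy $\mu_\pi\notin\mathcal U$.*

*Proof.* Call a gridded permutation *$\delta$-typical* if its depth is at most $\delta n$ and, in every prefix of either word, every letter count is within $\delta n$ of its mean. By (5), Hoeffding's inequality and Lemma 8(3), the number of other gridded permutations is exponentially smaller than $\gamma^n$. It thus suffices to show that $\delta_n$-typical members of $\mathcal D_n$ converge to $\nu$ whenever $n\to\infty$ and $\delta_n\to0$.

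Pass to a subsequence along which the rescaled strip boundaries converge. Each label class is increasing, and each heavy layer has $O(n)$ inversions. By typicality, each of these sets converges to a uniform measure on an increasing segment. The row word shows that the bottom strips hold asymptotically equal numbers of bottom points. The column word then shows that their boundaries converge to the numbers $j/m$.

It remains to prove the same for the middle strips. If this fails, some $j/m$ with $0<j<m$ is interior to a limiting middle strip. Arbitrarily close to this abscissa, the bottom layer contains a copy $J$ of $J_{k+1}$: take the last bottom point of strip $j$, followed by a $J_k$ among the lowest bottom points of strip $j+1$.

On each side of $J$, inside the middle strip, choose $2(q+m)$ disjoint column intervals of length proportional to $n$. Consider the points of one of the $m+1$ heavy layers meeting the strip, in one of these intervals. Since the depth is $o(n)$, their core contains $J_{K+1}$. Select a *sample* of $2w$ points of this core containing $J_{K+1}$. By $(\ast)$, the samples from one layer are ordered by $\prec$.

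Together with $J$, the samples have at most $w^2$ points, so they admit a new gridding which is aligned. Group the intervals on each side into $q+m$ consecutive pairs. The new gridding has fewer than $q+m$ cuts. So on each side there is a pair which lies in one new strip, and for which the two samples of each old layer lie in one new layer.

These new layers are heavy, because they contain $J_{K+1}$. They are distinct, because the first sample of a higher old layer puts $2w$ points north-west of the second sample of a lower one. They are therefore the top layer and all $m$ layers of one block. This block is the same on both sides of $J$. Indeed, as $m\ge2$, the right-hand samples of the lowest old layer lie, in value, between the left-hand samples of two old middle layers.

Hence $J$ lies in the strip of this block. It is south-east of $2w$ points of the lowest layer of the block, so it lies in the new bottom layer. This contradicts alignment. ∎

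## 6. The structure of connected members of $\mathcal L$

### 6.1. Gadgets

A *gadget* is a set of points belonging neither to $\Lambda(w)$ nor to $\mathrm{Av}(J_{K+1})$. It has more than $w$ points, and it fits in no layer but the top one. A *chain* is a sequence of gadgets $G_1\prec G_2\prec\cdots$.

**Lemma 10.** *In a gridded permutation, the gadgets $G_i$ of a chain with $i\ge q$ lie in the top layer. No point is north-west of a whole chain of $q+A$ gadgets.*

*Proof.* There are $q-1$ cuts between layers, so one of $G_1,\dots,G_q$ lies within a single layer. This must be the top layer, which then contains all later gadgets. A point north-west of $G_q,\dots,G_{q+A}$ would also be in the top layer, with more than $Aw$ points of that layer to its south-east. ∎

Put $M=2(q+A)$, so that $M\le C\log w$.

**Lemma 11.** *A connected $\sigma\in\mathcal L$ has no chain of $M$ gadgets to the right of its highest point.*

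*Proof.* Let $r=q+A$, and suppose $G_1\prec\dots\prec G_{2r}$ is such a chain. Let $v$ be the highest point to the right of $G_r$. Let $u$ be the rightmost point higher than $v$, which exists by assumption. Then $u$ is north-west of $G_{r+1},\dots,G_{2r}$. By Lemma 10 applied in $\mathrm{NE}(p)$,
$$\text{no point }p\text{ satisfies both }p\prec u\text{ and }p\prec G_{r+1}.\tag{7}$$
In particular, $G_1$ is to the right of $u$.

No point to the right of $u$ is higher than $v$. Since $\sigma$ does not split as a skew sum just after $u$, some point $y$ to the left of $u$ is lower than $v$. By (7), $y$ is higher than some point of $G_{r+1}$. So $y$ is north-west of $G_1,\dots,G_r$. All these points lie in $\mathrm{SW}(v)$, contradicting Lemma 10. ∎

### 6.2. Where a permutation can be extended

**Lemma 12.** *Let $\sigma\in\mathcal L_{a+\ell}$, and suppose its first $a$ points have a gridding of depth $d$. Then the values of its last $\ell$ points lie in a union $V$ of at most $\kappa$ intervals, with $|V|\le\ell+C(w+d)$.*

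*Proof.* Call the first $a$ points *old* and the others *new*. We cover the new values by at most $\kappa$ intervals, each containing at most $4w+d$ old values. New values outside the ranges of the old layers are covered by $q+1$ intervals with no old value.

Let $Z$ be a nonempty old layer. If $Z$ is heavy, let $s$ be its lowest point. Fewer than $2w$ points of $Z$ are then to the left of $s$. If $Z$ is the bottom layer, let $s$ be its leftmost point. The rows of $Z$ below $s$ then contain no $J_K$, so there are at most $d$ of them, and one interval covers that part of the range.

The remaining new points in the range of $Z$ belong to $\mathrm{NE}(s)$. Grid this quadrant. For each of its layers $Z'$, let $I$ be the interval spanned by those new points that lie in $Z'$, and let $p$ be the lowest of them. The old points with values in $I$ occupy consecutive rows of $Z$, say $h$ of them. Those in $\mathrm{NE}(s)$ belong to $Z'\cap\mathrm{NW}(p)$.

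If $Z'$ is heavy, this gives $h\le4w$. If $Z'$ is the bottom layer, then $Z'\cap\mathrm{NW}(p)$ avoids $J_K$. This gives $h\le d$ when $Z$ is also the bottom layer.

Finally, suppose that $Z'$ is the bottom layer and $Z$ is heavy. The $h$ rows avoid $J_K$ after at most $2w$ deletions. In a member of $\Lambda(2w)$, for each $i$, fewer than $2w$ points have column $\le i$ and value $>i$, and equally many have column $>i$ and value $\le i$. So the $h$ consecutive columns of $Z$ with the same ranks as these rows contain at most $4w$ other points. They avoid $J_K$ after at most $6w$ deletions, whence $h\le d$. ∎

## 7. An entropy bound after the highest point

**Proposition 13.** *Let $n=a+\ell\ge w$ with $\ell\ge1$, and let $V\subseteq\{1,\dots,n\}$. Consider the connected $\sigma\in\mathcal L_n$ with $\sigma(a+1)=n$ whose last $\ell$ values lie in $V$. The number of distinct sequences $(\sigma(a+1),\dots,\sigma(n))$ is at most*
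$$W^\ell\exp\Big(w^{-1/5}(|V|+w)-c\,(w-a)_+-c\,w\Big\lfloor\frac{\ell}{Cw\log w}\Big\rfloor\Big).$$

We shall reveal a small amount of information, after which each value has only about $W$ possibilities. We then show that choosing at random among these possibilities is unlikely to be compatible with Lemma 11. Throughout this section, $\sigma$ is as in the proposition and $t=\lceil w^{1/4}\rceil$.

### 7.1. Windows

A point $p$ is *tight* if it ends a decreasing sequence $p_0,\dots,p_K=p$ such that at most $w/t$ points of $\mathrm{NW}(p)$ are no higher than $p_0$. Otherwise it is *loose*.

**Lemma 14.** *Let $v$ be a point of $\sigma$, and grid $\mathrm{SW}(v)$.*

1. *A decreasing sequence of loose points in $\mathrm{SW}(v)$ has length at most $Ct$.*
2. *Let $S$ be an interval of columns, and let $I$ be the interval of values spanned by some tight points of $S$ lying in one layer of $\mathrm{SW}(v)$. The number of points to the left of $S$ with values in $I$ is at most $2w$, $w$ or $w/t$, according as the layer is top, middle or bottom.*

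*Proof.* (1) The bottom layer holds at most $K$ terms. Suppose a heavy layer holds terms $p_0,\dots,p_{2tK}$. For $1\le i\le2t$, more than $w/t$ points of $\mathrm{NW}(p_{iK})$ are no higher than $p_{(i-1)K}$. These $2t$ sets are disjoint, lie in the layer, and are north-west of $p_{2tK}$. This is impossible in $\Lambda(2w)$.

(2) Let $p$ be the lowest of the given points. The points to be counted lie in $\mathrm{NW}(p)$ and in the same layer, which settles the heavy cases. If the layer is the bottom one, the point $p_0$ in the definition of tightness cannot belong to it, since it avoids $J_{K+1}$. So $p_0$ is above the whole layer, and the bound $w/t$ follows. ∎

Cut the last $\ell$ columns into *batches* of $t$ consecutive columns, the last batch being possibly shorter. A point of a batch is *exposed* if it is higher than all points to the right of the batch. It is *light* if it is loose or exposed. We use the same word for its column.

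An exposed point $p\prec v$ must be in the batch of $v$. With Lemma 14(1), this shows that the light points avoid $J_{Ct}\oplus1$. By (2),
$$j\text{ light points form one of at most }(Ct)^{2j}\text{ patterns.}\tag{8}$$

The non-light points of a batch lie in $\mathrm{SW}(v)$, where $v$ is the highest point to the right of the batch. Grid this quadrant. For each layer, take the interval of values spanned by the non-light points of the batch in that layer.

For a non-light column $i$, let the *window* $I_i$ be the union of these intervals over the $m+2$ layers available to column $i$. Then $\sigma(i)\in I_i$, and Lemma 14(2) gives
$$|I_i\cap\{\sigma(1),\dots,\sigma(i)\}|\le W':=W+\lfloor w/t\rfloor+t.\tag{9}$$

### 7.2. Defects

Define $\mathcal D^\flat$ like $\mathcal D^+$, except that the top layer must be a direct sum of $q+2$ members of $\Lambda(w)\cup\mathrm{Av}(J_{K+1})$. Choosing the cuts, the layer of each column and the patterns of the layers gives, for large $w$,
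$$|\mathcal D^\flat_j|\le(j+2)^C(w+mw+K^2)^j\le(j+2)^C(W-w/2)^j.\tag{10}$$

Let $N=\lambda w$, where the integer $\lambda\ge m+2$ will be chosen in terms of $m$ and $k$. A *group* consists of $M+1$ consecutive column intervals $S_0,\dots,S_M$, each of length $N$.

**Lemma 15.** *There is a constant $C_1$, independent of $\lambda$ and $w$, such that in every group to the right of column $a+1$, some index $1\le i\le M$ has one of the following defects.*

- **(F)** *Among the points up to the end of $S_i$, the $W$ lowest all lie in $S_{i-1}\cup S_i$.*
- **(P)** *After at most $C_1w$ deletions, the tight points of $S_i$ form a member of $\mathcal D^\flat$ and have values in a set $U$. Here $U$ is a union of at most $C_1$ intervals whose endpoints are values of points of $S_i$, and at most $C_1w$ points to the left of $S_i$ have values in $U$.*

*Proof.* Suppose no index has a defect. Let $y_i$ be the lowest point to the left of $S_{i-1}$. Grid $\mathrm{NE}(y_i)$, and let $T_i$ be its top layer. As (F) fails, all but at most $W$ points of $S_i$ belong to $\mathrm{NE}(y_i)$.

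We first construct $U$. Take the last point in $S_i$ of each heavy layer of $\mathrm{NE}(y_i)$, and of each of its $K$ label classes. All but $Cw$ points of $S_i$ are south-west of one of these at most $q+K$ points. Apply Lemma 14(2) to each layer of each of their south-west quadrants. The union $U$ of the resulting intervals has the properties required in (P).

Next, cut the points of $T_i$ in $S_i$, from left to right, into successive minimal segments whose core is a gadget, followed by a remainder. Suppose there are at most $q+1$ complete segments. Delete the last point of each of them, and then replace every segment, including the remainder, by its core. None of these cores is a gadget, and they are ordered by $\prec$ because of $(\ast)$. We have deleted at most $Cw$ points and obtained a member of $\mathcal D^\flat$. So (P) holds, a contradiction.

Thus, for each $i$, the layer $T_i$ contains a chain $G^i_1\prec\dots\prec G^i_{q+2}$ within $S_i$. For $i<M$, the point $y_{i+1}$ is to the left of $S_i$ and no higher than $y_i$, so this chain lies in $\mathrm{NE}(y_{i+1})$. By Lemma 10, its last three gadgets lie in $T_{i+1}$. The last two have more than $2w$ points together, so $(\ast)$ gives $G^i_q\prec G^{i+1}_q$. The chain $G^1_q\prec\dots\prec G^M_q$ contradicts Lemma 11. ∎

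### 7.3. Proof of Proposition 13

We may assume $|V|\ge\ell$. Fix $\lfloor\ell/(2(M+1)N)\rfloor$ disjoint groups to the right of column $\max(a+1,w)$.

*Step 1: the advice.* To each $\sigma$, attach an *advice* consisting of:

- its light points;
- for each batch, the intervals and strip boundaries that define the windows;
- for each group, an index with a defect, the type of the defect, and the set $U$ in case (P).

All interval endpoints are values of points in the last $\ell$ columns, and there are at most $r=C(\ell/t+1)$ such points. Their columns and roles, the strip boundaries, and the indices and types of defects have at most $w^{Cr}$ possibilities. Their pattern has at most $w^{Cr}$ possibilities by (4). Their set of values has at most $\sum_{j\le r}\binom{|V|}j\le w^re^{|V|/w}$ possibilities.

Give weight $(2/W')^j$ to an advice with $j$ light points. By (8), the total weight of the possible sets of light points is at most
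$$\sum_j\binom\ell j\binom{|V|}j(Ct)^{2j}(2/W')^j\le\exp(Ctw^{-1/2}|V|).$$
Also $W'/W\le1+Cw^{-1/4}$. Therefore, for large $w$,
$$W'^{\,\ell}\sum_{\text{advice}}(2/W')^j\le W^\ell\exp\big(w^{-1/5}(|V|+w)\big).\tag{11}$$

*Step 2: a random procedure.* Fix an advice. Assign distinct values in $\{1,\dots,n\}$ to the columns $n,n-1,\dots,a+1$, in this order, as follows.

- At a light column, assign the prescribed value with probability $\frac12$, provided it is unused.
- At any other column $i$, if $I_i$ contains at most $W'$ unused values, choose each of them with probability $1/W'$.

In all remaining cases the procedure stops and fails. By (9), every sequence with this advice is produced with probability $2^{-j}W'^{-(\ell-j)}$.

Call a run *successful* if it produces such a sequence. In view of (11), it suffices to bound the probability of success by $2^{-(w-a)_+}$ times a factor $e^{-cw}$ for each group. At a column $i\le w$, at most $w\le W'/2$ values are unused, which gives the first factor. For each group, we condition on the values assigned to the right of the defective interval $S_i$.

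*Step 3: defects of type (P).* Let $N_0$ be the number of non-light columns in $S_i$. We count the assignments of $S_i$ that can be part of a successful run.

First choose the $e\le C_1w$ deleted non-light columns. Consider the values in $U$ that are unused and not prescribed to a light column of $S_i$. If success is possible, there are at most $N_0+C_1w$ of them. The $N_0-e$ retained points use all but at most $2C_1w$ of these values. Choose this set of values, and then the pattern of the retained points, using (10). Finally choose the $e$ remaining values from right to left, each in at most $W'$ ways.

Each assignment has probability at most $W'^{-N_0}2^{-(N-N_0)}$. Both $\frac12$ and $(W-w/2)/W'$ are at most $1-\eta$, where $\eta=1/(2m+4)$. The conditional probability is therefore at most
$$(C\lambda)^{Cw}(N+2)^C(1-\eta)^{(\lambda-C_1)w},$$
with $C$ independent of $\lambda$. We now fix $\lambda$ so large that this is at most $e^{-w}$.

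*Step 4: defects of type (F).* The $W$ smallest unused values must all be assigned during the next $2N$ steps. If at least $W/2$ of these steps are light, the probability of not failing is at most $2^{-W/2}$. Otherwise, at least $W/2$ specified values, the *targets*, must be chosen at non-light steps.

Realize each non-light step by drawing a uniform ticket in $\{1,\dots,W'\}$, the available values being matched injectively to tickets. Give each target its own fixed ticket, to which it is matched whenever it is available. All these tickets must then be drawn within $2N$ draws. The events that given tickets are drawn are negatively associated [9], so the probability is at most
$$\big(1-(1-1/W')^{2N}\big)^{W/2}\le e^{-cw},$$
because $N/W'\le\lambda$.

Multiplying over the groups, and using $(M+1)N\le Cw\log w$, completes the proof. ∎

## 8. The limit shape of $\mathcal L$

**Proposition 16.** *If $n=a+\ell\ge w$, the number of connected $\sigma\in\mathcal L_n$ with $\sigma(a+1)=n$ is at most*
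$$\gamma^n(a+1)^{\kappa-P}\exp(-cw-c\ell/\log w).$$

*Proof.* The first $a$ points form the south-west quadrant of the highest point, so their pattern $\pi$ has a gridding. Write $d(\pi)$ for its depth. The permutation $\sigma$ is determined by $\pi$ and by its last $\ell$ values.

Given the gridded permutation $\pi$, there are at most $(n+1)^\kappa$ choices for the set $V$ of Lemma 12, and $|V|\le\ell+C(w+d(\pi))$. Moreover $W^\ell\le\gamma^\ell e^{C\ell/w}$. By Proposition 13, the number to be estimated is at most
$$(n+1)^\kappa\gamma^\ell\exp\Big(Cw^{-1/5}(\ell+w)-c(w-a)_+-cw\Big\lfloor\frac\ell{Cw\log w}\Big\rfloor\Big)\sum_\pi e^{Cw^{-1/5}d(\pi)},$$
where the sum runs over gridded permutations of size $a$.

Split this sum at depth $C_2(w+\log(a+1))$, with $C_2$ a large constant independent of $w$. Use Lemma 8(2) below this threshold and Lemma 8(3) above it. For large $w$ we obtain
$$\sum_\pi e^{Cw^{-1/5}d(\pi)}\le\gamma^a(a+1)^{\kappa-P}\exp\big(Cw^{4/5}-c\min(a,w)\big).$$

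Now $\min(a,w)+(w-a)_+=w$, and $1+\lfloor x\rfloor\ge(1+x)/2$ for $x\ge0$. The negative terms in the exponent thus add up to at most $-cw-c\ell/\log w$. For large $w$ they absorb the positive terms, as well as the factor $(\ell+1)^\kappa$ arising from $n+1\le(a+1)(\ell+1)$. ∎

*Proof of Theorem 2.* Let $f_n\gamma^n$ be the number of connected members of $\mathcal L_n$. For $n<w$ we have $f_n\le n!/\gamma^n\le3^{-n}$. By Proposition 16,
$$\sum_nf_n\le\tfrac12+Ce^{-cw}\log w<1$$
for large $w$, which we now fix. The same proposition gives $f_n=O(n^{\kappa-P})$. Lemma 8(1) gives $|\mathcal L_n|\ge c_w\gamma^nn^{-P-\kappa}$. Since $P>3\kappa+2$, Lemma 5 applies.

Let $\sigma_n$ be uniform in $\mathcal L_n$, and let $\delta>0$. With probability tending to $1$, it has a component of size at least $(1-\delta)n$. By Proposition 16, the components with $\ell>\delta n$ make an exponentially small contribution to $\sum f_i$. Since $\sum f_i<1$, the probability that $\sigma_n$ has such a component is also exponentially small. So, with probability tending to $1$, deleting some $j\le2\delta n$ points from $\sigma_n$ leaves a permutation $\pi\in\mathcal D$.

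Fix a neighbourhood $\mathcal U$ of $\nu$, and take $\xi$ from Proposition 9. By (4), a given $\pi$ arises in this way from at most $\binom nj^2(Cw)^{2j}$ members of $\mathcal L_n$. The number of members of $\mathcal L_n$ for which we can have $\mu_\pi\notin\mathcal U$ is therefore at most
$$\sum_{j\le2\delta n}\binom nj^2(Cw)^{2j}\,\gamma^{n-j}e^{-\xi(n-j)}.$$
For small $\delta$ and large $n$, this is at most $\gamma^ne^{-\xi n/2}=o(|\mathcal L_n|)$.

Hence $\mu_\pi\in\mathcal U$ with probability tending to $1$. The permutons $\mu_{\sigma_n}$ and $\mu_\pi$ are at transport distance $O(\delta)$. As $\mathcal U$ and $\delta$ can be taken arbitrarily small, $\mu_{\sigma_n}$ converges to $\nu$ in probability. ∎

# Part III. Appendix

## A. Two technical lemmas

*Proof of Lemma 6.* Build a uniform member of $\Lambda(u)_s$ by independent insertions. If a point currently has $r\le u-2$ points above it, the next point is above it with probability at least $(r+1)/u$. Once $r\ge u-1$, all later points are above it. The time needed to reach that stage is dominated by the time to collect $u$ coupons, minus one. So a given point has at least $v$ points to its south-east with probability at most $ue^{-v/u}$.

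Take $(u,v,s)$ equal to $(2w,Aw,w^2)$ or to $(w,w^3,\lceil e^{2w}\rceil)$. By a union bound, at least half of $\Lambda(u)_s$ lies in $\mathcal T$ or $\mathcal Y$ respectively. This is at least $\frac12e^{-u}u^s$ permutations. Taking direct sums, the growth rate is at least $u(2e^u)^{-1/s}$, which gives the first two inequalities.

In $\Lambda(u,v)$, the inversions between a prefix and the complementary suffix involve only the $u$ highest points of the prefix and the $v$ lowest points of the suffix. There are at most $\binom{u+v}u\le w^{Cw}$ ways to interleave them. So $|\mathcal T_n|$ is supermultiplicative and $w^{Cw}|\mathcal T_n|$ is submultiplicative, and likewise for $\mathcal Y$. Fekete's lemma gives the last claim. ∎

*Proof of Lemma 7.* It suffices to treat $\mathcal D^+$, since $\mathcal D$ is obtained from it by forbidding finitely many patterns.

In a *proper pin sequence* $p_1,p_2,\dots$, each $p_i$ with $i\ge3$ lies outside the bounding box of its predecessors and separates $p_{i-1}$ from $p_1,\dots,p_{i-2}$, horizontally or vertically. We use two known results.

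- A horizontal or vertical juxtaposition of finitely based classes is finitely based (Atkinson [3]).
- Let $\mathcal H$ be a finitely based class without arbitrarily long proper pin sequences. For every finitely based class $\mathcal C$, the class $\mathcal C\wr\mathcal H$ of inflations of members of $\mathcal C$ by members of $\mathcal H$ is finitely based (Brignall [7]).

The classes $\mathcal T$ and $\mathcal Y$ are finitely based. For $\mathcal Y$, this uses the fact that a $\oplus$-indecomposable permutation contains one of each smaller size.

Let $\mathcal H$ be the vertical juxtaposition of $m$ copies of $\mathcal Y$, and let $\mathcal C$ be the finite class of patterns of $\rho$. Then $\mathcal D^+$ is the vertical juxtaposition of three classes: $\mathcal T$, the class $\mathcal C\wr\mathcal H$, and the horizontal juxtaposition of $m$ copies of $\mathrm{Av}(J_{k+1})$. It remains to bound the proper pin sequences of $\mathcal H$.

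The directions of the pins alternate between horizontal and vertical. For $i\ge4$, the pin $p_i$ lies in the corner region of the box of $p_1,\dots,p_{i-2}$ given by the directions of $p_{i-1}$ and $p_i$. Decreasing sequences in $\mathcal H$ have length at most $mw$, so the north-west and south-east corners occur boundedly often. A long pin sequence therefore has a long run alternating between up and right, or between down and left.

In such a run, consecutive pins form inversions and all other pairs are ordered by $\prec$, in the order of the run or in the reverse order. A horizontal line then separates at most three consecutive pairs. So a long subrun lies in one copy of $\mathcal Y$, and within one $\oplus$-indecomposable summand of it. These summands have size at most $\lceil e^{2w}\rceil$, which gives the required bound. ∎

## References

1. M. Albert, S. Linton, N. Ruškuc, *The insertion encoding of permutations*, Electron. J. Combin. 12 (2005).
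2. N. Alshammari, D. Bevan, *On the asymptotic enumeration and limit shapes of monotone grid classes of permutations*, preprint.
3. M. D. Atkinson, *Restricted permutations*, Discrete Math. 195 (1999).
4. M. D. Atkinson, B. Sagan, V. Vatter, *Counting (3+1)-avoiding permutations*, European J. Combin. 33 (2012); arXiv:1102.5568.
5. J. Backelin, J. West, G. Xin, *Wilf-equivalence for singleton classes*, Adv. Appl. Math. 38 (2007).
6. J. Borga, V. Féray, P. Winkler, *Permutons*, arXiv:2611.12104.
7. R. Brignall, *Wreath products of permutation classes*, Electron. J. Combin. 14 (2007).
8. T. Budzinski, V. Dubach, V. Féray, M. S. Kammoun, M. Maïda, *Large deviation principles for pattern-avoiding permutations, and limit shapes for constrained Mallows permutations*, arXiv:2604.23751.
9. D. Dubhashi, D. Ranjan, *Balls and bins: a study in negative dependence*, Random Structures Algorithms 13 (1998).
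10. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
11. K. Hohmeier, E. Slivken, *Permuton limits for some permutations avoiding a single pattern*, arXiv:2502.19541.
12. C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. Ráth, R. M. Sampaio, *Limits of permutation sequences*, J. Combin. Theory Ser. B 103 (2013).
13. N. Madras, H. Liu, *Random pattern-avoiding permutations*, Contemp. Math. 520 (2010).
14. N. Madras, L. Pehlivan, *Large deviations for permutations avoiding monotone patterns*, Electron. J. Combin. 23 (2016).
15. S. Miner, I. Pak, *The shape of random pattern-avoiding permutations*, Adv. Appl. Math. 55 (2014).
16. A. Regev, *Asymptotic values for degrees associated with strips of Young diagrams*, Adv. Math. 41 (1981).
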